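# Efficient Additive Approximation for Load Balancing with Arbitrary Quotas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of distributing jobs among machines so that the load of every machine lies between its own lower and upper quota. As feasibility is strongly NP-hard, we allow each quota to be missed by $\varepsilon p_{\max}$, where $p_{\max}$ is the largest job size. Such additive approximation schemes were known only for a constant number of distinct quotas, with $1/\varepsilon$ in the exponent of the running time. We remove both restrictions and give a deterministic $f(\varepsilon)\cdot|I|^{O(1)}$-time algorithm for arbitrary quotas. The running time is new even for additive makespan minimization on identical machines. Our algorithm extends the homogeneous blocks of Chen, Schlotter and Simola from small integer sizes to arbitrary sizes.

## 1 Introduction

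Servers in a data centre, lorries at a depot and municipalities receiving refugees all take a share of some indivisible load. They differ in how much they can take, and often in how much they must take. Buchem et al. [3] capture this as *target load balancing*: jobs of given sizes must be assigned to machines so that each machine $i$ gets a load in a prescribed interval $[\ell_i,u_i]$.

The problem contains 3-Partition and is thus strongly NP-hard [5]. Classical approximation schemes relax an upper quota $u_i$ to $(1+\varepsilon)u_i$. This says little about machines that hold many jobs, since a greedy assignment already misses every quota by less than $p_{\max}$. Buchem et al. therefore introduced *additive approximation schemes*, whose error is $\varepsilon p_{\max}$. They found one for a constant number of distinct quota pairs, and its running time has $1/\varepsilon$ in the exponent.

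This leaves two questions, both open to our knowledge. Is there an additive scheme for arbitrary quotas? Is there an efficient one, even for identical machines? We answer both positively (Theorem 1). Table 1 compares the guarantees.

Our starting point is an idea of Chen, Schlotter and Simola [4] for small integer sizes. Let $\rho$ be the least common multiple of the possible sizes. All but a bounded number of the jobs on a machine can be grouped into *homogeneous blocks* of equal-sized jobs with total size $\rho$. Blocks are interchangeable, so they can be pooled, and an integer program with few variables handles the remaining jobs. For arbitrary sizes there is no bounded common multiple. Rounding the sizes does not help, because the errors add up over the jobs of a machine. We overcome this in two stages.

**Single class.** We first consider jobs of nearly equal size. We show that a solution can be changed, fractionally and without altering any load, so that all machines see almost the same average job size (Lemma 2).

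**Multiple classes.** Applying this to each size class and approximating the resulting averages simultaneously, we obtain homogeneous blocks of nearly equal size. These form a single class themselves, so we apply the same lemma again (Lemma 4). Each machine is then described by one of boundedly many *options*. We choose options with a mixed-integer program that has $f(\varepsilon)$ integer variables. The main step in rounding it shows that an error either is small or can be spread over many machines (Claim 2).

**Related work.** Multiplicative schemes are known for identical machines [1] and for machines of different speeds [7, 8]. Jansen [8] obtains an efficient one from a mixed-integer program with few integer variables, an approach we also follow. If the sizes depend on the machine, an error of $p_{\max}$ on upper quotas is achievable, but no approximation scheme exists unless P = NP [12].

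Exact algorithms exist for the parameter $p_{\max}$ [4, 14] and, on identical machines, for the number of distinct sizes [10]. Neither parameter is bounded here.

The closest work is that of Buchem et al. [3]. From it we take the relaxation in which each machine receives an integral number of jobs from every size class, and the fact that this relaxation can be rounded (Lemma 3). Our contribution is to solve it, approximately and efficiently, for arbitrary quotas.

**Paper structure.** Section 2 fixes the model. Section 3 treats a single class, and Section 4 proves the main theorem. Section 5 lists open questions. Statements marked (⋆) are proved in the appendix.

## 2 Preliminaries

We write $[z]=\{1,\dots,z\}$ and $z^+=\max\{z,0\}$. An *instance* $I$ consists of

- a set $J$ of $n$ jobs with rational sizes $p_j>0$, and
- machines $1,\dots,m$ with rational quotas $0\le \ell_i\le u_i$, where $u_i=\infty$ is permitted.

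**Assignments.** An assignment maps every job to a machine. The *load* of a machine is the total size of its jobs. An assignment is *$\gamma$-feasible* if the load of each machine $i$ lies in $[\ell_i-\gamma,u_i+\gamma]$, and *feasible* if it is $0$-feasible. Jobs may be made optional by adding a machine with quotas $0$ and $\infty$.

**Fractional assignments.** A *share* is a vector $x\in\mathbb R_{\ge0}^J$. Its *count* is $\sum_j x_j$ and its *volume* is $\sum_j p_jx_j$. A fractional assignment gives each machine a share, so that the shares sum to the all-ones vector. The load of a machine is then the volume of its share.

**Central problem.**

> **Additive Load Balancing**
>
> **Input:** An instance $I$ and $\varepsilon\in(0,1]$.
>
> **Task:** Find an $\varepsilon p_{\max}$-feasible assignment, or correctly report that $I$ has no feasible assignment.

We scale the instance so that $p_{\max}=1$.

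**Known tools.** We use three standard results.

- **(T1)** For reals $\xi_1,\dots,\xi_K$ and an integer $N\ge1$, there are integers $\rho\in[N^K]$ and $\rho_1,\dots,\rho_K$ with $|\rho\xi_k-\rho_k|\le 1/N$ for all $k$ (Dirichlet; see [15]).
- **(T2)** Given a rational vector and two laminar families of sets of its coordinates, one can round it in polynomial time so that every coordinate, and the sum over every set, goes to its floor or ceiling. This follows from total unimodularity [16, Chapter 41].
- **(T3)** A mixed-integer linear program (MILP) of size $L$ with $d$ integer variables can be solved in time $2^{d^{O(1)}}L^{O(1)}$ [9, 11].

| Quotas | Error on machine $i$ | Running time | Source |
|---|---|---|---|
| arbitrary | $p_{\max}$ | polynomial | greedy |
| upper quotas only | $\varepsilon u_i$ | $f(\varepsilon)\cdot\mathrm{poly}$ | [8] |
| arbitrary, integer data | $0$ | $f(p_{\max})\cdot\mathrm{poly}$ | [4] |
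| $\kappa$ distinct pairs | $\varepsilon p_{\max}$ | polynomial for fixed $\kappa$ and $\varepsilon$ | [3] |
| **arbitrary** | $\varepsilon p_{\max}$ | $f(\varepsilon)\cdot\mathrm{poly}$ | **Theorem 1** |

*Table 1: Guarantees on feasible instances. The bold row is new.*

## 3 Single class

We will apply the results of this section first to jobs and then to blocks, so we state them abstractly. A *stock* is a finite list of entries $e$, each with a *value* $q_e>0$ and a *mass* $\nu_e\ge0$. A *split* among finitely many recipients gives recipient $i$ a mass $x_{ie}\ge0$ of each entry, where $\sum_i x_{ie}=\nu_e$. The *count* of $i$ is $y_i=\sum_e x_{ie}$, and its *volume* is $v_i=\sum_e q_ex_{ie}$.

The following variant of the classical majorization criterion [13] describes which volumes are attainable.

**Lemma 1.** *Let $y_i\ge0$ sum to the total mass of a stock, and let $\alpha_i\le\beta_i$. A split with counts $y_i$ and volumes $v_i\in[\alpha_i,\beta_i]$ exists if and only if, for every real $\theta$,*

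$$\sum_i(\alpha_i-\theta y_i)^+\le\sum_e\nu_e(q_e-\theta)^+, \tag{1}$$

$$\sum_i(\theta y_i-\beta_i)^+\le\sum_e\nu_e(\theta-q_e)^+. \tag{2}$$

*Proof.* In such a split we have $\alpha_i-\theta y_i\le\sum_e x_{ie}(q_e-\theta)$. Taking positive parts and summing gives (1), and (2) follows in the same way.

Conversely, among the splits with counts $y_i$, take one that minimizes the total violation $\sum_i\big((\alpha_i-v_i)^++(v_i-\beta_i)^+\big)$. Suppose that $v_r<\alpha_r$ for some $r$. Draw an arc $i\to i'$ if $i'$ holds a positive mass of a value larger than some value held by $i$. Let $X$ be the set of recipients reachable from $r$, including $r$.

Exchanging equal masses along an arc $i\to i'$ moves volume from $i'$ to $i$ and preserves the counts. By doing this along a path, we can move a small volume from any other member of $X$ to $r$ without changing the remaining volumes. Minimality therefore gives $v_i\le\alpha_i$ for all $i\in X$.

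No arc leaves $X$. So for some $\theta$, all values held in $X$ are at least $\theta$, and all values held outside $X$ are at most $\theta$. Then

$$\sum_{i\in X}(\alpha_i-\theta y_i)>\sum_{i\in X}(v_i-\theta y_i)=\sum_e\nu_e(q_e-\theta)^+,$$

contradicting (1). Symmetrically, $v_r>\beta_r$ contradicts (2). ∎

Next we equalize the average values of the recipients while keeping their volumes. The counts are redistributed as seats are in a divisor method of apportionment [2].

**Lemma 2.** *Suppose that a stock with values in $[q^-,q^+]$, where $q^->0$, has a split with integral counts and volumes $v_i$. Then it has a split with the same volumes and integral counts $y_i$ such that, for some $\mu\in[q^-,q^+]$,*

$$|v_i-\mu y_i|\le\mu\quad\text{for all } i.$$

*Proof.* Among the splits with volumes $v_i$ and integral counts, take one that minimizes $\sum_{i:v_i>0}v_i^2/y_i$. Suppose that

$$\frac{v_i}{y_i+1}>\frac{v_r}{y_r-1}\qquad\text{for some } i,r \text{ with } y_r\ge2 .$$

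Then $i\ne r$ and $y_i\ge1$. Raise $y_i$ by one and lower $y_r$ by one. We check that the new counts are attainable, using Lemma 1 with $\alpha=\beta=v$.

If $\theta\le v_r/(y_r-1)$, then both $v_i-\theta(y_i+1)$ and $v_r-\theta(y_r-1)$ are nonnegative. Their sum is $v_i+v_r-\theta(y_i+y_r)$, which is at most the sum of the two old terms of (1). For larger $\theta$, the new term of $r$ vanishes and the term of $i$ does not grow. Hence (1) holds. It is equivalent to (2), because the total count and volume equal those of the stock.

The new split has a smaller objective value, since

$$\frac{v_i^2}{y_i(y_i+1)}>\frac{v_i^2}{(y_i+1)^2}>\frac{v_r^2}{(y_r-1)^2}>\frac{v_r^2}{y_r(y_r-1)} .$$

Thus no such pair exists. Let $\mu$ be the larger of $q^-$ and $\max_i v_i/(y_i+1)$. Then $\mu\le q^+$, and $\mu\le v_r/(y_r-1)$ whenever $y_r\ge2$. So $(y_i-1)\mu\le v_i\le(y_i+1)\mu$ for every $i$. ∎

## 4 Multiple classes

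Let $K=\lceil 11/\varepsilon\rceil$ and $\delta=1/K$. We first dispose of tiny jobs and wide quota intervals. An instance is *tidy* if it has at most $n$ jobs, all sizes lie in $[\delta,1]$, and $u_i\le\min\{\ell_i+3,n\}$ for all $i$.

**Observation 1 (⋆).** *In polynomial time we can compute a list of tidy instances such that*

1. *if $I$ has a feasible assignment, then so does one of them, and*
2. *a $\gamma$-feasible assignment for any of them yields, in polynomial time, a $(\gamma+4\delta)$-feasible assignment for $I$.*

In a tidy instance, *class* $k\in[K]$ is the set $J_k$ of jobs with size in $((k-1)\delta,k\delta]$. By the next lemma, only the number of jobs that a machine takes from each class has to be integral. This is the rounding result of Buchem et al. [3]; we reprove it in the form we need.

**Lemma 3 (⋆).** *Given a fractional assignment in which every machine has an integral count in every class, we can find in polynomial time an assignment whose loads differ from the fractional loads by at most $\delta$.*

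We now define approximate homogeneous blocks. Put

$$R=2K(2K^2)^K,\qquad S=2K^2R,\qquad D=5KS .$$

A *scheme* is a tuple $(\rho,\rho_1,\dots,\rho_K)\in[R]^{K+1}$. For a given scheme, a *$k$-block* is a share supported on $J_k$ whose count is $\rho_k$ and whose volume is within $\delta^2$ of $\rho$. A convex combination of $k$-blocks is again a $k$-block.

**Lemma 4.** *If a tidy instance has a feasible assignment, then there are a scheme, a multiple $\omega\in[1/2,S]$ of $1/n$, and a fractional assignment meeting all quotas, in which the share of each machine $i$ is the sum of a* loose part *and a* block part *as follows.*

- *(a) The loose part has an integral count of at most $S$ in every class.*
- *(b) For each $k$, the block part restricted to $J_k$ is zero or $b_{ik}>0$ times a $k$-block; in the former case let $b_{ik}=0$. All sums $Y_i=\sum_k b_{ik}$ and $B_k=\sum_i b_{ik}$ are integers.*
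- *(c) The volume $V_i$ of the block part satisfies $|V_i-\omega Y_i|\le S$.*

*Proof.* View each nonempty class as a stock of unit masses, split by the feasible assignment, and apply Lemma 2. The loads do not change. We obtain $\mu_k\in[\delta,1]$, integral counts $y_{ik}$ and volumes $v_{ik}$ with $|v_{ik}-\mu_ky_{ik}|\le1$. For an empty class let $\mu_k=1$.

Apply (T1) with $\xi_k=1/\mu_k$ and $N=2K^2$. This gives a scheme with $|\rho-\rho_k\mu_k|\le\delta^2/2$ for all $k$.

If $y_{ik}\le S$, declare the class-$k$ share of machine $i$ loose. Otherwise, declare a fraction $(y_{ik}\bmod\rho_k)/y_{ik}$ of it loose, and divide the rest into $\lfloor y_{ik}/\rho_k\rfloor$ equal shares. Each has count $\rho_k$ and volume $\rho_kv_{ik}/y_{ik}$. This volume is within $\rho_k/y_{ik}\le R/S=\delta^2/2$ of $\rho_k\mu_k$, so these shares are $k$-blocks. This establishes (a).

Now view all blocks as one stock, in which each block has unit mass and its volume as value. The machines split this stock with integral counts. Apply Lemma 2 again. The volumes $V_i$ stay the same, the new counts $Y_i$ are integral, and the number $B_k$ of $k$-blocks is unchanged. This gives (b).

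We also obtain $\mu\in[\rho-\delta^2,\rho+\delta^2]$ with $|V_i-\mu Y_i|\le\mu$. Round $\mu$ up to a multiple $\omega$ of $1/n$. There are at most $n$ blocks, so $|V_i-\omega Y_i|\le\mu+1\le S$, which is (c). ∎

As in [4], machines with very different quotas now differ essentially only in their number of blocks. Unlike in [4], that number still matters. Blocks are not exactly equal, and a machine with many blocks can accumulate a deviation from $\omega Y_i$ that a machine with few blocks cannot. Our program therefore keeps a fractional variable for each machine, and requires integrality only on a few ranges of machines.

**Theorem 1.** *Additive Load Balancing can be solved deterministically in time $f(\varepsilon)\cdot|I|^{O(1)}$, where $f(\varepsilon)=2^{2^{O(\varepsilon^{-2}\log(2/\varepsilon))}}$.*

*Proof.* By Observation 1 and $11\delta\le\varepsilon$, it suffices to find a $7\delta$-feasible assignment for a tidy instance, or to report correctly that it has no feasible one.

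**Options.** Fix a scheme and a value $\omega$ in the range given by Lemma 4. Let $Y_i^0=\lfloor u_i/\omega\rfloor$, and number the machines so that $Y_1^0\le\dots\le Y_m^0$. An *option* $o$ consists of

- integers $s_{o1},\dots,s_{oK}\in[0,S]$, the counts of the loose part;
- a multiple $a_o\in[0,KS]$ of $\delta$, the approximate volume of the loose part;
- an integer $y_o\in[-D,D]$ and a multiple $h_o\in[-S,S]$ of $\delta$, which describe the block part.

Let $\mathcal O$ be the set of options. Its size is $2^{O(K^2\log K)}$. For a machine $i$, put

$$Y_{io}=Y_i^0+y_o,\qquad V_{io}=\omega Y_{io}+h_o .$$

The option $o$ is *allowed* for $i$ if $Y_{io}\ge0$ and $\ell_i-2\delta\le a_o+V_{io}\le u_i+2\delta$.

**Guessing step.** Let $F=KD|\mathcal O|$ and $\eta=\delta/(4D)$. Partition the machines into *levels*: those with $Y_i^0=0$ form one level, and the others are grouped by $\lfloor\log_{1+\eta}Y_i^0\rfloor$. Since $Y_i^0\le2n$, there are $O(\eta^{-1}\log(2n))$ levels.

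We try every scheme, every $\omega$, and every set $\Sigma$ of at most $2F|\mathcal O|$ levels. Given $\Sigma$, cut the sequence of machines at both ends of each level in $\Sigma$. Also cut it before each of the last $F$ machines (before every machine if $m\le F$). This produces $O(F|\mathcal O|)$ *segments*, ordered from left to right. A segment is *fine* if it lies in a level from $\Sigma$ or consists of one of the last $F$ machines. Otherwise it is *coarse*.

**The program.** We use the following nonnegative variables:

- $z_{io}$, the extent to which machine $i$ uses option $o$, fixed to $0$ if $o$ is not allowed for $i$;
- $x_{jo}$, the amount of job $j$ in the loose parts of the machines using $o$;
- $x_{jio}$, the amount of job $j$ in the block part of machine $i$ under option $o$;
- integers $N_{oG}$ for each option $o$ and segment $G$, and integers $B_k$ for each class.

Abbreviate $N_o=\sum_G N_{oG}$ and $b_{iok}=\rho_k^{-1}\sum_{j\in J_k}x_{jio}$. For all values of the free indices, we require

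$$\sum_o z_{io}=1,\qquad \sum_o x_{jo}+\sum_{i,o}x_{jio}=1, \tag{3}$$

$$\sum_{i\in G}z_{io}=N_{oG},\qquad \sum_{i,o}b_{iok}=B_k, \tag{4}$$

$$\sum_{j\in J_k}x_{jo}=s_{ok}N_o,\qquad \Big|\sum_jp_jx_{jo}-a_oN_o\Big|\le\delta N_o, \tag{5}$$

$$\Big|\sum_{j\in J_k}p_jx_{jio}-\rho\, b_{iok}\Big|\le\delta^2b_{iok}, \tag{6}$$

$$\sum_k b_{iok}=Y_{io}z_{io},\qquad \Big|\sum_jp_jx_{jio}-V_{io}z_{io}\Big|\le\delta z_{io}. \tag{7}$$

Finally, for every option $o$ and coarse segment $G$, we add a binary variable $\zeta_{oG}$ with

$$N_{oG}\le m\zeta_{oG},\qquad \sum_{G'<G}N_{oG'}\ge F\zeta_{oG},\qquad \sum_{G'>G}N_{oG'}\ge F\zeta_{oG}. \tag{8}$$

Constraints (3) and (4) distribute the options and the jobs. Constraint (5) describes the loose parts, and (6) and (7) describe the block parts. By (8), an option that is used in a coarse segment is also used at least $F$ times on each side of it.

**Claim 1.** *If the tidy instance has a feasible assignment, then the MILP (3)–(8) is feasible for some guess.*

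*Proof.* Take the scheme, the value $\omega$ and the fractional assignment from Lemma 4. The load of machine $i$ lies in $[u_i-3,u_i]$, and its loose volume is at most $KS$. Hence $|\omega Y_i-u_i|\le KS+S+3$. As $\omega\ge1/2$, we get $|Y_i-Y_i^0|\le D$.

So machine $i$ has an option $o$ whose counts $s_{ok}$ are those of its loose part, with $Y_{io}=Y_i$, and with $a_o$ and $V_{io}$ within $\delta$ of its loose and block volumes. This option is allowed.

For each option, put into $\Sigma$ the levels of the first $F$ and the last $F$ machines using it. Setting the variables according to their meaning satisfies (3)–(7). If a machine using $o$ lies in a coarse segment, then the first $F$ and the last $F$ machines using $o$ lie in fine segments on either side of it. Thus (8) can be satisfied too. ◇

If no guess gives a feasible MILP, we report infeasibility. Otherwise we take a solution for any guess and round it in four steps.

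**Step 1: choosing options.** Apply (T2) to $z$. The first family consists of the rows $\{(i,o):o\in\mathcal O\}$, and the second of the column prefixes $\{(i,o):i\le r\}$. The rounded vector $\bar z$ gives each machine $i$ one allowed option $o(i)$, and

$$\Big|\sum_{i\le r}(\bar z_{io}-z_{io})\Big|\le1\qquad\text{for all } r \text{ and } o. \tag{9}$$

The prefix sums at the ends of segments are integral by (4), so they do not change. Thus exactly $N_{oG}$ machines of segment $G$ receive option $o$.

Give each machine with option $o$ the loose part $(x_{jo}/N_o)_j$. By (5), it has the counts $s_{ok}$ and a volume within $\delta$ of $a_o$. If $N_o=0$, then (5) forces all $x_{jo}$ to vanish, so the loose parts use up all amounts $x_{jo}$.

The next claim will show that the blocks suffice for the rounded options.

**Claim 2.** *Let $t$ be real, let $\gamma_o\in[-D,D]$ for each option $o$, and let $\varphi_o(i)=(\gamma_o+tY_{io})^+$. Then*

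$$\sum_i\big(\varphi_{o(i)}(i)-\delta\big)^+\le\sum_{i,o}z_{io}\,\varphi_o(i).$$

*Proof.* Let $A$ be the set of machines with $\varphi_{o(i)}(i)>\delta$.

*Case 1: $|A|\ge F$.* The left-hand side is at most $\sum_{i,o}\bar z_{io}\varphi_o(i)-F\delta$. So it suffices to prove that

$$E:=\sum_{i,o}(\bar z_{io}-z_{io})\,\varphi_o(i)\le F\delta .$$

Define $\psi_o(i)=(\gamma_o+tY_{io}^+)^+$ if $t\le0$, and $\psi_o(i)=(-\gamma_o-tY_{io}^+)^+$ if $t>0$. In both cases $\psi_o$ is nonincreasing in $i$ and takes values in $[0,D]$.

Only allowed pairs $(i,o)$ contribute to $E$, and they satisfy $Y_{io}\ge0$. On these pairs, $\varphi_o(i)-\psi_o(i)$ equals $0$ if $t\le0$, and equals $(\gamma_o+ty_o)+tY_i^0$ if $t>0$. This is a function of $o$ plus a function of $i$. Since $z$ and $\bar z$ have the same row and column sums, we may replace $\varphi$ by $\psi$ in $E$. Summation by parts and (9) give

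$$E\le\sum_o\sum_{r<m}\big(\psi_o(r)-\psi_o(r+1)\big)\le|\mathcal O|D=F\delta .$$

*Case 2: $|A|<F$.* Let $i\in A$ have option $o$ and lie in segment $G$. If $G$ were coarse, then by (8) there would be $F$ machines with option $o$ on each side of $G$. As $\varphi_o$ is monotone, those on one side would all belong to $A$. Hence $G$ is fine. We show that

$$\varphi_o(i')\ge\varphi_o(i)-\delta\qquad\text{for all } i'\in G. \tag{10}$$

This is clear if $Y^0$ is constant on $G$. Otherwise $G$ lies in one level and precedes the last $F$ machines. Within this level, the values of $Y^0$ differ by at most $\eta Y_i^0$. Two of them are distinct integers, so $Y_i^0\ge1/\eta\ge2D$. It follows that $Y_{r,o(r)}\ge Y_i^0/2$ for every $r\ge i$.

If $t\le0$, then $\varphi_o(i)>0$ gives $|t|Y_{io}\le D$. If $t>0$, then some $r$ among the last $F$ machines is not in $A$, which gives $tY_{r,o(r)}\le D+\delta\le2D$. In either case $|t|Y_i^0\le4D$. Therefore

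$$|\varphi_o(i')-\varphi_o(i)|\le|t|\,\eta Y_i^0\le4D\eta=\delta,$$

proving (10).

At most $N_{oG}=\sum_{i'\in G}z_{i'o}$ machines of $A\cap G$ have option $o$. By (10), their total contribution to the left-hand side of the claim is at most $\sum_{i'\in G}z_{i'o}\varphi_o(i')$. Summing over $o$ and $G$ completes this case. ◇

**Step 2: distributing the blocks.** For each triple with $b_{iok}>0$, the share $(x_{jio}/b_{iok})_{j\in J_k}$ is a $k$-block by (6). Form a stock with one entry for each such triple, having mass $b_{iok}$ and the volume of this block as its value.

By (7), this stock has a split among the pairs $(i,o)$ with counts $z_{io}Y_{io}$ and volumes within $\delta z_{io}$ of $z_{io}V_{io}$. Lemma 1 gives, for every $\theta$,

$$\sum_{i,o}z_{io}(V_{io}-\delta-\theta Y_{io})^+\le\sum_e\nu_e(q_e-\theta)^+,$$

$$\sum_{i,o}z_{io}(\theta Y_{io}-V_{io}-\delta)^+\le\sum_e\nu_e(\theta-q_e)^+.$$

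Apply Claim 2 to the first line with $\gamma_o=h_o-\delta$ and $t=\omega-\theta$. Apply it to the second with $\gamma_o=-h_o-\delta$ and $t=\theta-\omega$. We obtain (1) and (2) for

$$y_i=Y_{i,o(i)},\qquad \alpha_i=V_{i,o(i)}-2\delta,\qquad \beta_i=V_{i,o(i)}+2\delta .$$

These counts are nonnegative. Their sum is $\sum_iY_i^0+\sum_oN_oy_o=\sum_{i,o}z_{io}Y_{io}$, the mass of the stock. By Lemma 1, the machines can therefore split the stock with counts $Y_{i,o(i)}$ and volumes within $2\delta$ of $V_{i,o(i)}$. We find such a split by linear programming.

**Step 3: making the class counts integral.** Let $c_{ik}$ be the mass of $k$-blocks that machine $i$ received. The matrix $c$ has integral row sums $Y_{i,o(i)}$ and, by (4), integral column sums $B_k$. Use (T2) to round it to an integral matrix $\bar c$ with the same row and column sums. For each $k$, move $k$-blocks from machines with $c_{ik}>\bar c_{ik}$ to machines with $c_{ik}<\bar c_{ik}$ until the masses equal $\bar c_{ik}$.

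Each machine gives away as much mass as it receives, and these two amounts add up to at most $K$. All values are within $\delta^2$ of $\rho$. So each volume changes by at most $K\delta^2=\delta$.

**Step 4: assigning the jobs.** By (3), the loose parts and the blocks together form a fractional assignment. Machine $i$ has the integral count $s_{o(i),k}+\rho_k\bar c_{ik}$ in class $k$. Its load is within $\delta+2\delta+\delta$ of $a_{o(i)}+V_{i,o(i)}$. As the option is allowed, the load misses the quotas by at most $6\delta$. Lemma 3 now yields a $7\delta$-feasible assignment.

**Running time.** The number of integer variables and the size of $\Sigma$ are both at most $d=2^{O(K^2\log K)}$. There are $R^{K+1}$ schemes and $O(Sn)$ values of $\omega$. The number of sets $\Sigma$ is $O(\eta^{-1}\log(2n))^d\le2^{d^{O(1)}}n$. Each MILP has size $(d\,|I|)^{O(1)}$ and is solved by (T3). The rounding takes time polynomial in this size. ∎

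For integer sizes and quotas, choosing $\varepsilon<1/p_{\max}$ solves the problem exactly. Theorem 1 thus recovers the tractability of feasibility for the parameter $p_{\max}$, shown in [4]. The same choice, applied to 3-Partition, shows that $f$ cannot be a polynomial in $1/\varepsilon$ unless P = NP.

Finally, we turn to the three objectives studied in [3], now on machines with speeds $\sigma_i\ge1$. The *finishing time* of machine $i$ is its load divided by $\sigma_i$.

**Corollary 1.** *Minimizing the largest finishing time, maximizing the smallest one, and minimizing their difference can each be done within an additive error of $\varepsilon p_{\max}$ in time $f(\varepsilon/4)\cdot|I|^{O(1)}$.*

*Proof.* Let $\sigma=\max_i\sigma_i$ and $T=np_{\max}/\sigma$. The fastest machine always finishes by time $T$. Putting all jobs on it shows that the first and third optima are at most $T$. So all relevant thresholds lie in $[0,2T]$.

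Run Theorem 1 with accuracy $\varepsilon/4$ on the quotas $[\sigma_iT_1,\sigma_iT_2]$ and $[\sigma_iT_1,\infty]$, for all multiples $T_1\le T_2$ of $\varepsilon p_{\max}/(4\sigma)$ in $[0,3T]$. Return the best assignment found. Rounding an optimal threshold outward costs at most $\varepsilon p_{\max}/4$, and so does the violation of the corresponding quota. Each objective involves at most two thresholds. ∎

## 5 Conclusion

We obtained an efficient additive approximation scheme for load balancing with arbitrary lower and upper quotas, by showing that homogeneous blocks exist in an approximate form for all job sizes. Our dependence on $1/\varepsilon$ is doubly exponential, and it would be interesting to make it singly exponential. Two extensions also remain open. One is to attach profits to optional jobs and ask for the optimal profit with the same additive violation. The other is to let jobs require several resources, as in the multi-service model of [4]. There, a higher-dimensional substitute for Lemmas 1 and 2 would be needed.

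## References

[1] N. Alon, Y. Azar, G. J. Woeginger, T. Yadid. Approximation schemes for scheduling on parallel machines. *J. Scheduling*, 1998.

[2] M. L. Balinski, H. P. Young. *Fair Representation*. Yale University Press, 1982.

[3] M. Buchem, L. Rohwedder, T. Vredeveld, A. Wiese. Additive approximation schemes for load balancing problems. *ICALP*, 2021.

[4] J. Chen, I. Schlotter, S. Simola. Parameterized algorithms for optimal refugee resettlement. *ECAI*, 2024.

[5] M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[6] A. V. Goldberg, R. E. Tarjan. A new approach to the maximum-flow problem. *J. ACM*, 1988.

[7] D. S. Hochbaum, D. B. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach. *SIAM J. Comput.*, 1988.

[8] K. Jansen. An EPTAS for scheduling jobs on uniform processors: using an MILP relaxation with a constant number of integral variables. *SIAM J. Discrete Math.*, 2010.

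[9] R. Kannan. Minkowski's convex body theorem and integer programming. *Math. Oper. Res.*, 1987.

[10] T. Koana, S. Kumabe. High-multiplicity bin packing is FPT. arXiv:2609.16923, 2026.

[11] H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.*, 1983.

[12] J. K. Lenstra, D. B. Shmoys, É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Math. Program.*, 1990.

[13] A. W. Marshall, I. Olkin, B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*. Springer, 2011.

[14] M. Mnich, A. Wiese. Scheduling and fixed-parameter tractability. *Math. Program.*, 2015.

[15] W. M. Schmidt. *Diophantine Approximation*. Springer, 1980.

[16] A. Schrijver. *Combinatorial Optimization*. Springer, 2003.

## A Additional material for Section 4

### A.1 Proof of Observation 1

**Tiny jobs.** Greedily glue the jobs smaller than $\delta$ into bundles of size in $[\delta,2\delta)$. Set aside the remainder, whose total size is less than $\delta$. Widen all quotas by $3\delta$, keeping the lower ones nonnegative.

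This preserves feasibility. Suppose that a feasible assignment gives machine $i$ tiny jobs of total size $w_i$. Lay out the bundles, followed by the remainder, on a line, and cut the line into half-open intervals of lengths $w_i$. Give each bundle to the machine whose interval contains its left end. Every load changes by less than $3\delta$.

Conversely, given a $\gamma$-feasible assignment for the new instance, put the remainder on any machine. The result is $(\gamma+4\delta)$-feasible for $I$.

**Wide intervals.** No load exceeds $n$. We may therefore cap all upper quotas at $n$, and return an empty list if some lower quota exceeds $n$. Let $W$ be the set of machines with $u_i-\ell_i>3$. If $W$ is empty, the instance is tidy. Otherwise put

$$\Lambda^-=\sum_{i\in W}(\ell_i+1),\qquad \Lambda^+=\sum_{i\in W}(u_i-1).$$

The list consists of the following instances:

1. the one in which each $i\in W$ has quotas $[u_i-2,u_i]$;
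2. the one in which each $i\in W$ has quotas $[\ell_i,\ell_i+2]$;
3. those in which $W$ is replaced by one machine, whose quota interval ranges over at most $n+1$ intervals of length at most $1$ with union $[\Lambda^-,\min\{\Lambda^+,n\}]$.

Take a feasible assignment, and let $\Lambda$ be its total load on $W$. If $\Lambda\in[\Lambda^-,\Lambda^+]$, then an instance of the third kind is feasible.

If $\Lambda>\Lambda^+$, rearrange the jobs on $W$ feasibly so that the sum of the squared slacks is minimal, where the slack of $i$ is $u_i$ minus its load. The average slack is below $1$. If some slack exceeded $2$, we could move a job to that machine from one with slack below $1$. This would keep the assignment feasible and decrease the sum. Hence the first instance is feasible. If $\Lambda<\Lambda^-$, the symmetric argument shows that the second instance is feasible.

It remains to convert $\gamma$-feasible assignments back. For the first two instances there is nothing to do. For the third kind, the merged machine holds jobs of total size in $[\Lambda^--\gamma,\Lambda^++\gamma]$. Fill the machines of $W$ one by one until each has load at least $\ell_i-\gamma$. Each takes at most $\ell_i+1$, so the jobs suffice. Then put each remaining job on a machine whose current load is at most $u_i-1+\gamma$. Such a machine exists because the total is at most $\Lambda^++\gamma$. The result is $\gamma$-feasible. ∎

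### A.2 Proof of Lemma 3

Let $v_i$ be the fractional loads. Start from any assignment with the same class counts, and denote its current loads by $L_i$. We only swap jobs of the same class, guided by labels as in the push–relabel method [6].

Draw an arc $i\to i'$ if $i$ holds a job that is strictly larger than a job of the same class on $i'$. Initially every machine has label $\lambda(i)=0$. While some machine $i$ has $L_i>v_i+\delta$, do the following:

- if there is an arc $i\to i'$ with $\lambda(i')=\lambda(i)-1$, swap two jobs that witness this arc;
- otherwise, increase $\lambda(i)$ by one.

A machine loses load only in a swap that leaves it above $v_i$. So every machine with $L_i<v_i$ has label $0$, and no load drops below the smaller of $v_i$ and its initial value.

We maintain $\lambda(i)\le\lambda(i')+1$ on all arcs. Increasing a label clearly preserves this. Consider a swap of $j$ with a smaller job $j'$, where $j$ moves from label $c$ to label $c-1$. Every job of the class that is larger than $j$ is also larger than $j'$, so it lies at label at most $c$. Every job of the class that is smaller than $j'$ is also smaller than $j$, so it lies at label at least $c-1$. Hence the swap preserves the invariant.

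Suppose that $L_i>v_i+\delta$, and let $X$ be the set of machines reachable from $i$. In each class, $X$ holds the smallest jobs. The fractional assignment gives $X$ the same class counts, so $\sum_{r\in X}L_r\le\sum_{r\in X}v_r$. Thus $X$ contains a machine with $L_r<v_r$, whose label is $0$. It follows that $\lambda(i)\le m-1$. So labels are increased at most $m^2$ times.

Rank the jobs from $1$ to $n$ by nondecreasing size. Consider the sum, over all jobs, of the rank times the label of the job's machine. It is nonnegative and initially zero. Each swap lowers it by at least $1$, and each label increase raises it by at most $n^2$. The procedure therefore stops in polynomial time, with $L_i\le v_i+\delta$ for all $i$.

The argument does not use the positivity of the sizes. Run it again from the resulting assignment, with all sizes and all $v_i$ negated. This achieves $L_i\ge v_i-\delta$ for all $i$, and no load rises above the larger of $v_i$ and its previous value. Hence $|L_i-v_i|\le\delta$ for every machine. ∎
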